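\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Homogeneous Ulrich bundles on isotropic flag varieties\\ beyond the minimal polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G/P$ be of type $B$, $C$ or $D$, with Picard number at least $2$. Fang and Nakayama proved that no irreducible homogeneous bundle on $G/P$ is Ulrich for the minimal ample class. We prove the same for every polarization whose vector of coefficients is not proportional to a member of one finite list, independent of $G$ and $P$. There are no exceptions at all if the Picard number is $2$, if it is large, or if the rank is large and the flags contain a nearly maximal isotropic subspace.
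\end{abstract}
\noindent\textbf{MSC}: Primary 14J60; Secondary 14M17, 11B75\\
\textbf{Keywords:} Ulrich bundle, homogeneous bundle, isotropic flag variety, polarization

\section{Introduction}
Let $X$ be a smooth complex projective variety with a very ample line bundle $\mathcal O_X(1)$. A vector bundle $E$ on $X$ is \emph{Ulrich} if $E(-t)$ has no cohomology for $1\le t\le\dim X$. The existence problem for these bundles goes back to Eisenbud, Schreyer and Weyman \cite{ESW}. On a rational homogeneous space $G/P$, the first candidates are the irreducible homogeneous bundles.

In Picard number one, the irreducible homogeneous Ulrich bundles were classified by Costa and Mir\'o-Roig \cite{CM} in type $A$, by Fonarev \cite{Fon} in types $B,C,D$, and by Lee and Park \cite{LP} in the exceptional types.

In Picard number $s\ge2$, the parabolic subgroup corresponds to a set $J$ of $s$ Dynkin nodes, and a polarization to a vector $(b_j)_{j\in J}$ of positive integers. Fang \cite{Fang} and Nakayama \cite{Nak} gave a numerical Ulrich criterion valid for every polarization. However, the classification results known to us concern only the minimal ample class $(1,\dots,1)$. For this class, nonexistence was proved by Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf \cite{CCHMW} in type $A$ when $s\ge3$, and by Nakayama \cite{Nak} in types $E_6,F_4,G_2$. Fang and Nakayama \cite{FN} proved it for \emph{isotropic flag varieties}, that is, in types $B_n$, $C_n$ $(n\ge2)$ and $D_n$ $(n\ge4)$. We extend their theorem to almost all polarizations.

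\begin{thm}[Theorem \ref{main}]\label{intro}
There is an absolute constant $C$ with the following property. Let $G/P_J$ be an isotropic flag variety of rank $n$ and Picard number $s\ge2$, polarized by $(b_j)_{j\in J}$. Then $G/P_J$ carries no irreducible homogeneous Ulrich bundle in each of the following cases:
\begin{enumerate}
\item[(i)] $s=2$;
\item[(ii)] $\sum_{j\in J}b_j>C\gcd(b_j:j\in J)$;
\item[(iii)] $n>C(n+1-\max J)$.
\end{enumerate}
\end{thm}

Cases (i) and (iii) put no condition on the polarization, and (ii) holds for every polarization once $s>C$. Moreover, only finitely many primitive vectors $(b_j)$, of all lengths together, fail (ii). We also exclude Ulrich line bundles in types $B$ and $C$ for all $s\ge2$ and all polarizations (Proposition \ref{line}). Such statements are not formal consequences of the minimal case, as Remark \ref{A3} shows.

We expect that there are no exceptions for any $s\ge2$, but we do not prove this. Our argument leaves finitely many primitive vectors with $3\le s\le C$, among which $(1,\dots,1)$ is settled by \cite{FN}. The constant $C$ is very large and we have not computed it.

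As in \cite{CCHMW}, we regard the coordinates of a weight as moving particles, and we use the symmetry that reverses time. As in \cite{FN}, we take differences of entries of the associated datum to obtain divisibility conditions, and we examine the smallest entries. The parity arguments of these papers depend on the polarization. We replace them by counting arguments which rest on the divisor bound, on congruences modulo primes comparable to $s$, and on two ideas of Erd\H os.

\paragraph{Plan of the paper} Section 2 restates the theorem, recalls the criterion and writes it in coordinates. Section 3 treats the three cases in turn and ends with line bundles.

\paragraph{Notations and conventions}
\begin{itemize}
\item $N$: the dimension of $X=G/P_J$;
\item $\lambda_1,\dots,\lambda_n$: the fundamental weights in Bourbaki's numbering; $\rho$: their sum;
\item $\tau(m)$: the number of positive divisors of $m$, so that $\tau(m)=O_\varepsilon(m^\varepsilon)$ for every $\varepsilon>0$;
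\item \emph{bounded}, \emph{large} and $O(\cdot)$ refer to absolute constants.
\end{itemize}

\section{Preliminaries}
\subsection{Isotropic flag varieties and homogeneous bundles}
Let $G$ be a simply connected complex group of type $B_n$, $C_n$ $(n\ge2)$ or $D_n$ $(n\ge4)$. For $J\subset\{1,\dots,n\}$, let $P_J$ be the parabolic subgroup such that the Picard group of $X=G/P_J$ is generated by the line bundles $L_j$ of weights $\lambda_j$, $j\in J$. Fix positive integers $b_j$ and put
\[
\mathcal O_X(1)=\bigotimes_{j\in J}L_j^{\otimes b_j},\qquad h=\sum_{j\in J}b_j\lambda_j .
\]
The irreducible homogeneous bundles $E_\lambda$ are indexed by their highest weights $\lambda=\sum a_i\lambda_i$, where $a_i\ge0$ for $i\notin J$. We prove the main theorem in the following form.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, if $s=|J|\ge2$ and some $E_\lambda$ is Ulrich for $\mathcal O_X(1)$, then
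\[
\text{\rm(i) } s\ge3,\qquad \text{\rm(ii) }\sum_{j\in J} b_j\le C\gcd(b_j:j\in J),\qquad \text{\rm(iii) } n\le C(n+1-\max J).
\]
\end{thm}

\subsection{The Ulrich criterion}
Put $\mu=\lambda+\rho$. There are exactly $N$ positive roots $\alpha$ with $(h,\alpha)\neq0$. The corresponding numbers $(\mu,\alpha)/(h,\alpha)$ are the \emph{entries} of the \emph{associated datum} of $E_\lambda$. By the Borel--Weil--Bott theorem, $E_\lambda(-t)$ has no cohomology exactly when $t$ is an entry. This gives the criterion.

\begin{thm}[\cite{Fang,Nak}]\label{crit}
The bundle $E_\lambda$ is Ulrich for $\mathcal O_X(1)$ if and only if its entries are $1,2,\dots,N$, each occurring once.
\end{thm}

\begin{rem}\label{A3}\rm
The complete flag variety of type $A_3=D_3$ has no irreducible homogeneous Ulrich bundle for the minimal class \cite{CCHMW}. However, $h=\lambda_1+\lambda_2+2\lambda_3$ and $\mu=\lambda_1+3\lambda_2+12\lambda_3$, in the numbering of $A_3$, give the entries $1,3,6,2,5,4$. So there is an Ulrich line bundle for $(1,1,2)$.
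\end{rem}

\subsection{The associated datum in coordinates}
Write $h=(h_1,\dots,h_n)$ and $\mu=(\mu_1,\dots,\mu_n)$ in the standard coordinates. After a diagram automorphism in type $D$, we have $h_1\ge\dots\ge h_n\ge0$. Setting $b_j=0$ for $j\notin J$, we have
\begin{equation}\label{bj}
b_j=h_j-h_{j+1}\ \ (j<n),\qquad b_n=2h_n,\ \ h_n,\ \ h_{n-1}+h_n\ \text{ in types }B,\ C,\ D.
\end{equation}
An index $i$ with $h_i>0$ is a \emph{particle}, of \emph{speed} $h_i$ and \emph{position} $\mu_i$. Let $Y$ consist of the numbers $\pm\mu_i$ with $h_i=0$, together with $0$ in types $B$ and $C$. The entries are
\begin{equation}\label{entries}
\frac{\mu_i-y}{h_i}\ \ (y\in Y),\qquad t^-_{ij}=\frac{\mu_i-\mu_j}{h_i-h_j}\ \ (h_i\ne h_j),\qquad t^+_{ij}=\frac{\mu_i+\mu_j}{h_i+h_j}\ \ (i\neq j),
\end{equation}
where $i,j$ are particles and pairs are unordered. We call them \emph{$Y$-entries}, \emph{minus entries} and \emph{plus entries}. If $E_\lambda$ is Ulrich, the listed elements of $Y$ are distinct, so $|Y|$ is even exactly in type $D$.

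\begin{defi}\rm
An \emph{Ulrich datum} is a finite family of particles $(h_i,\mu_i)\in\Q_{>0}\times\Q$, with a finite set $Y=-Y\subset\Q$, such that the entries \eqref{entries} are $1,\dots,N$, each occurring once. Its rank $n$ is the number of particles plus $\lfloor|Y|/2\rfloor$. We require $n\ge4$ when $|Y|$ is even.
\end{defi}

We may rescale all $h_i$, $\mu_i$ and $Y$ by one positive rational number. We may also \emph{reverse} the datum, replacing each position $\mu_i$ by $\mu_i^*=(N+1)h_i-\mu_i$. This replaces the entries $t$ by $N+1-t$.

Let $c_1<\dots<c_\sigma$ be the distinct speeds. The particles of speed $c_k$ form the \emph{block} $A_k$. By \eqref{bj} we have $\sigma=s$, except that $\sigma=s-1$ when $|Y|=2$. Since minus entries are positive, a faster particle has a larger position.

When $|Y|\ge2$ we scale, unless stated otherwise, so that the differences of elements of $Y$ generate $\Z$. Put $M=\max Y$ and $d_k=1/c_k$. The $Y$-entries show that all positions exceed $M$, that $d_1>\dots>d_\sigma$ are positive integers, and that
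\begin{equation}\label{span}
2M\in\Z,\qquad |Y|-1\le 2M\le (N-1)/d_1 .
\end{equation}
In particular $d_1\geq\sigma$. The $Y$-entries of one particle of $A_k$ are congruent modulo $d_k$.

A \emph{gap} of a block is the distance between the positions of two of its particles. A block is \emph{thick} if it has at least three particles, or if it has two and $Y\neq\emptyset$.

\begin{lem}\label{gap}
Let $\delta$ be a gap of the block of speed $a$ in an Ulrich datum with $\sigma\ge2$, and put $w=\delta/a$.
\begin{enumerate}
\item[(1)] For every speed $c\ne a$, the numbers $\delta/|a-c|$ and $\delta/(a+c)$ are positive integers less than $N$.
\item[(2)] If the block is thick, then $w\in\Z$. If $Y\ne\emptyset$, then $w<N$.
\item[(3)] For every speed $c$, we have $\delta/(a+c)\ge\sqrt w/2$.
\item[(4)] The numerator $m$ of $w/2$ satisfies $m<N^2$ and $\sigma\le1+2\tau(m^2)$.
\end{enumerate}
\end{lem}
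\begin{proof}
The numbers in (1) are differences of two entries. So is $w$ if $Y\neq\emptyset$, and so is $w/2$ if the block has a third particle. This proves (1) and (2), and (1) gives $w>1$.

For $c\ne a$ put $u=\delta/(a-c)$ and $v=\delta/(a+c)$, so that $1/u+1/v=2/w$. Statement (3) is clear for $c\le a$. For $c>a$ we have $-u\ge v+1$, and (3) follows from $2/w\ge1/(v(v+1))\ge1/(2v^2)$.

Finally, write $w/2=uv/(u+v)=m/m'$ in lowest terms. Then $m\le|uv|<N^2$ and $(m'u-m)(m'v-m)=m^2$. Since $v$ determines $c$, there are at most $2\tau(m^2)$ speeds $c\neq a$.
\end{proof}

\begin{lem}\label{sep}
Suppose $|Y|\ge2$, and fix $k\ge2$. In the datum or in its reverse, every $Y$-entry of a particle faster than $c_k$ exceeds $N(c_k-c_1)/2$.
\end{lem}
\begin{proof}
Take $i\in A_k$. By \eqref{span},
\[
(\mu_i-M)+(\mu_i^*-M)=(N+1)c_k-2M>N(c_k-c_1).
\]
So we may assume $\mu_i-M>N(c_k-c_1)/2$. A faster particle $j$ has $\mu_j>\mu_i$ and $h_j\le1$.
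\end{proof}

\section{Homogeneous Ulrich bundles for arbitrary polarizations}
\subsection{Picard number two}
Here $\sigma=2$, or else $\sigma=1$ and $|Y|=2$. We first dispose of the second possibility.

\begin{lem}\label{one}
No Ulrich datum has $\sigma=1$ and $|Y|=2$.
\end{lem}
\begin{proof}
Scale the speed to $1$ and write $Y=\{\pm M\}$ with $M>0$. There are at least three particles, so the gaps are even integers. The plus entries then show that the positions are integers, and hence so is $M$. Thus all $Y$-entries have the same parity. The smallest entry is $\min\mu_i-M=1$, and the plus entries are at least $\min\mu_i+1\ge3$. So $2$ is not an entry.
\end{proof}

For the rest of this subsection, suppose given an Ulrich datum with two speeds $a<b$ and corresponding blocks $A,B$. Write $(b+a)/(b-a)=p/q$ in lowest terms, so that $p\ge2$. By Lemma \ref{gap}, every gap has the form
\begin{equation}\label{gappq}
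\delta=\ell p(b-a)=\ell q(b+a),\qquad \ell\in\Z_{>0}.
\end{equation}
In particular all minus entries are congruent modulo $p$.

\begin{lem}\label{smallY}
We have $|Y|\ge2$.
\end{lem}
\begin{proof}
Suppose not. If $Y=\{0\}$, denote the entry $\mu_i/h_i$ by $t^+_{ii}$. For $i,i'\in A$ and $j,j'\in B$ we have
\[
(p-q)t^+_{ii'}=p\,t^+_{i'j}-q\,t^-_{ij},\qquad (p+q)t^+_{jj'}=p\,t^+_{ij'}+q\,t^-_{ij}.
\]
So the entries that involve only one block are congruent modulo $p$ to the minus entries. Their number $e$ is at least $2$; for $Y=\emptyset$ this uses $n\ge4$. As $N=2|A||B|+e$, one residue class contains at least $|A||B|+e>\lceil N/2\rceil$ entries. This is impossible.
\end{proof}

Put $d=1/a$ and $d'=1/b$. For a gap of $A$ or of $B$, the integer $w$ of Lemma \ref{gap} is $2\ell pq/(p-q)$ or $2\ell pq/(p+q)$, respectively. So it is a multiple of $pq$, and of $2pq$ if $p+q$ is odd. In particular $w\ge3$.

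From now on $\alpha$ and $\beta$ denote the smallest $Y$-entries of $A$ and of $B$, and $\gamma$ denotes the smallest minus entry. Let $D$ be the largest gap of $A$, with $D=0$ if $|A|=1$. The lowest positions in $A$ and $B$ are $M+a\alpha$ and $M+b\beta$, so
\begin{equation}\label{abc}
b\beta=a\alpha+(b-a)\gamma+D .
\end{equation}
Let $w_A$ be the least value of $w$ for $A$. The plus entries within $A$, between $A$ and $B$, and within $B$ are respectively at least
\begin{equation}\label{plus}
\alpha+\frac{w_A}2+Md,\qquad \frac{2M+a\alpha+b\beta}{a+b},\qquad \beta+2 .
\end{equation}
The middle bound is attained.

\begin{prop}\label{Aone}
We have $|A|=1$.
\end{prop}
\begin{proof}
Suppose $|A|\ge2$.

\textbf{Case 1:} $b\ne2a,3a$. Then $p\ge3$ and $d\ge3$. A gap of $A$ has $\ell q\ge2$, because $\ell=q=1$ would make $2p/(p-1)$ an integer, forcing $b\in\{2a,3a\}$. Hence $D\ge2(a+b)$. By \eqref{abc} and \eqref{plus}, the entry $\beta$ and all plus entries exceed $3$. The $Y$-entries of $A$ other than $\alpha$ are at least $\alpha+3$, and the minus entries other than $\gamma$ are at least $\gamma+3$. So at most two entries are $\le3$, a contradiction.

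\textbf{Case 2:} $b=2a$. Now $(p,q)=(3,1)$ and $d$ is even, so $d\mu_i=d(\mu_i-M)+dM\in\Z$ for $i\in A$. The plus entries within $A$ then show that $w_A$ is even. Thus $w_A\ge6$, and \eqref{abc} gives $\beta\ge5$. By \eqref{plus}, all plus entries exceed $4$. The minus entries other than $\gamma$ are at least $\gamma+6$. Only $\alpha$, $\alpha+2$ and $\gamma$ can be entries $\le4$, a contradiction.

\textbf{Case 3:} $b=3a$. Now $(p,q)=(2,1)$ and $d\ge3$, both $w_A$ and $D/a$ are multiples of $4$, and
\[
3\beta=\alpha+2\gamma+D/a\ge8.
\]
If $\beta=3$, then $D/a=4$ and $\alpha=1$, because $\alpha\ne\beta$. Suppose $\beta\ge4$. By \eqref{plus}, the entries $1,2,3$ must be $\alpha$ and two minus entries. The latter have equal parity, so $\gamma=1$ and $\alpha=2$. Now \eqref{plus} shows that all plus entries exceed $4$. So the entry $4$ must be $\beta$. We conclude that
\[
(D/a,\alpha,\beta)=(4,1,3)\ \text{ or }\ (8,2,4).
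\]
Reversal preserves $D$, hence also $\alpha$ and $\beta$. So the largest $Y$-entries of $A$ and $B$ are $N+1-\alpha$ and $N+1-\beta$. It follows that the plus entry of the two extreme particles of $A$ is $(N+1)/2$. The same would hold for $B$ if $|B|\ge2$, so $|B|=1$. But then
\[
2\beta+2Md'=N+1=2\alpha+D/a+2Md,
\]
although $2\beta\le2\alpha+D/a$ and $d'<d$.
\end{proof}

\begin{lem}\label{start}
We have $\beta=2$ and $|B|\ge2$, and $r=b/a$ is an integer. Moreover, either $\gamma=1$ or $(\alpha,\gamma,r)=(1,3,2)$.
\end{lem}
\begin{proof}
As $D=0$, the entry $\beta$ lies strictly between $\alpha$ and $\gamma$. By \eqref{plus} and the bounds $d\ge2$, $w\geq3$, every entry other than these three exceeds $2$. Hence $\beta=2$ and $\min(\alpha,\gamma)=1$.

If $|B|=1$, the same conclusion for the reverse gives $2Md'=N-3$. Then \eqref{span} gives $2M\le2$ and $|Y|\le3$. The condition on $n$ excludes $|Y|=2$. So $|Y|=3$, $2M=2$ and $N=8$, which gives the absurdity $2d'=5$.

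If $\gamma=1$, then $b/a=\alpha-1$ by \eqref{abc}. If $\alpha=1$, then $d/d'=(\gamma-1)/(\gamma-2)$, and it remains to exclude $\gamma\ge4$. In that case $2\le d'<d<2d'$. The entry $3$ can then only be the smallest plus entry between $A$ and $B$. This says $2Md'-1=2d'/d$, and the right side is not an integer.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}(i):}
By the results above, we are in the situation of Lemma \ref{start}. After reversing if necessary, either $\gamma=1$, or $\gamma=3$ for both the datum and its reverse. Put $\varepsilon=2-\gamma\in\{1,-1\}$.

Rescale so that $b=1$. Let $\mu_0$ be the lowest position in $B$, and put
\[
S=2(\mu_0-\gamma),\qquad U=\{\mu_j-\mu_0:j\in B\},\qquad W=S/2-Y .
\]
Then $W=S-W$, $\min W=\varepsilon$ and $\max W=S-\varepsilon$. Subtract $\gamma$ from all entries. They remain distinct and form an interval of integers. They are of five kinds:
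\[
\text{(a) } rW,\quad \text{(b) } x+W,\quad \text{(c) } \frac{rx}{r-1},\quad \text{(d) } \frac{r(S+x)}{r+1},\quad \text{(e) } \frac{S+x+x'}2,
\]
where $x,x'\in U$ and $x\ne x'$. Since $0\in U$, we have $0\notin W$ and $S=(r+1)e$ with $e\in\Z$. Every element of $U$ is an integer divisible by $r-1$ and by $r+1$. The entries of kinds (a), (c), (d) are multiples of $r$. Let $u$ be the least positive element of $U$.

\textbf{Step 1:} We show that $u\le S$, and that $S\in U$ if $\varepsilon=-1$.

If $\varepsilon=-1$, Lemma \ref{start} for the reverse says that the two largest entries are $2\max W$ and $\max U+\max W$, in decreasing order. So $\max U=\max W-1=S$. If $\varepsilon=1$, then $S$ and $S+1$ are entries, because $r(S-1)\ge S+1$. Suppose $u>S$. Then $u\ge S+3$, so neither entry is of kind (b) or (e). Both are then multiples of $r$, which is absurd.

\textbf{Step 2:} We determine the first elements of $W$.

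Let $\nu(t)$ be the largest $k$ with $r^k\mid t$, and put $T=\min(re,u+\varepsilon)$. Every positive entry outside $W\cup rW$ is at least $T$. For kind (e), this follows from $S\ge re+1$. So each integer in $[1,T)$ lies in exactly one of $W$ and $rW$. By induction,
\begin{equation}\label{W}
t\in W\iff\nu(t)\text{ is even}\qquad(1\le t<T).
\end{equation}

\textbf{Step 3:} We exclude $u\ge re$.

In this case $T>S/2$. This is clear if $T=re$. Otherwise $r=2$ and $u=2e$, so $3\mid e$ and $T=2e-1>3e/2$.

Since $re$ is of kind (d), we have $e\notin W$, so $\nu(e)$ is odd. Thus $r\mid S$, and $S/r\in W$ by \eqref{W}. So $S$ is of kind (a) and differs from $(S+u)/2$. Hence $u\le S-r-1$. By \eqref{W} and symmetry, $W$ contains every integer in $(0,S)$ not divisible by $r$. As $u+1\in u+W$ cannot lie in $W$, we get $r\mid u+1$. If $r\ge3$, then $u+2$ lies in both $W$ and $u+W$. If $r=2$, then $u\in W$, and $2u$ is of both kinds (a) and (c). Either way an entry is repeated.

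\textbf{Step 4:} We exclude $u<re$.

Now $T=u+\varepsilon$. Comparing kinds (a) and (c) gives $u/(r-1)\notin W$.

Suppose $\varepsilon=1$. Then $\nu(u)$ is odd by \eqref{W}. The number $t=r^{\nu(u)+1}$ is less than $u$, since $r+1$ divides $u$. By \eqref{W}, both $t$ and $(u+t)/r$ lie in $W$. So $u+t$ is of both kinds (a) and (b).

Suppose $\varepsilon=-1$, so that $r=2$. The positive entries of kinds (c), (d), (e) exceed $u$. The entry $u$ is not of kind (b), because $0,u\notin W$ and the larger elements of $U$ are at least $u+3$. Hence $u/2\in W$. The entry $S+u/2=u+(S-u/2)$ then lies in both $S+W$ and $u+W$, where $u$ and $S$ are distinct elements of $U$. (A similar coincidence is used in type $D$ in \cite{FN}.) This contradiction completes the proof. \qed

\subsection{At least three speeds, with a thick block}
\begin{prop}\label{thick}
Suppose that an Ulrich datum has $\sigma\ge3$ and a thick block. Let $w$ be the least value of $\delta/a$, where $\delta$ is a gap of a thick block and $a$ is the speed of that block. Then $w\le10^9\sigma^8$. Consequently, only finitely many ratios $(c_1:\dots:c_\sigma)$ occur for such data.
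\end{prop}
\begin{proof}
Suppose $w>10^9\sigma^8$, and put $\Gamma=\sqrt w/2$ and $T=24\sigma^2$. By Lemma \ref{gap}, $N>\Gamma>15000\sigma^4>T$. We count the entries $\le T$.

By Lemma \ref{gap}(3), replacing a particle of a thick block by another one of the same block changes an entry by at least $\Gamma$. So an entry $\le T$ cannot be decreased by such a replacement. The other blocks have at most two particles. Hence at most $8\binom\sigma2+\sigma\le4\sigma^2$ plus and minus entries are $\le T$, and so $Y\ne\emptyset$.

The blocks that are not thick are therefore single particles, and the bound improves to $2\binom\sigma2+\sigma=\sigma^2$. Only the lowest particle of a block can have a $Y$-entry $\le T$. In particular $|Y|\ge2$. Let $K$ be the set of $k$ such that $A_k$ has a $Y$-entry $\le T$. Then $T\le\sigma^2+\sum_{k\in K}(1+Tc_k)$, and hence
\begin{equation}\label{dens}
\sum_{k\in K}c_k>\frac{11}{12}.
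\end{equation}
This holds for the reverse datum too, since it has the same gaps. Recall that $c_1\le1/3$ and $c_2\le1/2$.

\textbf{Case 1:} $c_\sigma=1$ and $A_\sigma$ is the only thick block. Then $w$ is a gap of $A_\sigma$. For $c=c_1,c_2$, the numbers $w/(1-c)+w/(1+c)=2w/(1-c^2)$ are distinct integers. With $\theta=c_2-c_1$, this gives
\[
1\le\frac{2w(c_2^2-c_1^2)}{(1-c_1^2)(1-c_2^2)}\le6wc_2\theta .
\]
Also $\theta\ge1/d_2-1/(d_2+1)\ge c_2^2/2$, so $72w^2\theta^3\ge1$. As $N>w$, we get $(N\theta)^3>w/72>(2T)^3$. By Lemma \ref{sep} we may assume $K\subset\{1,2\}$, contrary to \eqref{dens}.

\textbf{Case 2:} All other data. If $c_\sigma=1$, some slower block is thick, and its gaps exceed $\Gamma$ by Lemma \ref{gap}(3). The positions in $A_\sigma$ then exceed $M+\Gamma$, so $\sigma\notin K$. Thus $d_k\ge2$ for all $k\in K$.

The blocks with $d_k>12\sigma$ contribute at most $1/12$ to \eqref{dens}. So there is some $k\ge2$ with $2\le d_k\le12\sigma$. Take the least one. Then
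\[
c_k-c_1\ge\frac1{d_k(d_k+1)}\ge\frac1{150\sigma^2},
\]
so $N(c_k-c_1)/2>T$. By Lemma \ref{sep} we may assume $K\subset\{1,\dots,k\}$. The sum in \eqref{dens} is then at most $\frac13+\frac1{12}+\frac12=\frac{11}{12}$, a contradiction.

This proves the bound. Since $w\in\Z$, Lemma \ref{gap}(4) gives $\sigma=O(w^{1/9})=O(\sigma^{8/9})$. So $\sigma$ and $w$ are bounded. Let $a$ be the speed of a block realizing $w$. By Lemma \ref{gap}(1), every other speed $c$ satisfies $c/a=(w-v)/v$ for an integer $0<v<w$.
\end{proof}

\subsection{At least three speeds, with no thick block}
\begin{prop}\label{thin}
For Ulrich data with $\sigma\ge3$ and no thick block, $N$ is bounded. Consequently, only finitely many ratios $(c_1:\dots:c_\sigma)$ occur for such data.
\end{prop}
\begin{proof}
For three particles of distinct speeds we have
\[
\frac{h_j\pm h_k}{h_i-h_j}=\frac{t^-_{ij}-t^\pm_{ik}}{t^\pm_{ik}-t^\pm_{jk}} .
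\]
So the entries determine the ratios of the speeds, and it suffices to bound $N$.

If some block has two particles, then $Y=\emptyset$ and $N\le4\sigma^2$. Lemma \ref{gap}(4) gives $\sigma\le1+2\tau(m^2)$ with $m<16\sigma^4$, so $\sigma$ and $N$ are bounded. We may therefore assume that each block is a single particle. Renumber the particles so that $h_i=c_i$. We have
\begin{equation}\label{Nthin}
N=\sigma(|Y|-1)+\sigma^2,\qquad\text{and}\qquad d_1<\sigma+\frac{\sigma^2}{|Y|-1}\ \text{ if }|Y|\ge2,
\end{equation}
where the inequality comes from \eqref{span}.

\textbf{Step 1:} We show that $N\le120\sigma^3$.

Otherwise $|Y|-1\ge\sigma^2$, so $d_i=\sigma+1-i$ for all $i$. For $k=\lfloor\sigma/3\rfloor+1$ we have
\[
c_1+\dots+c_k\le\frac1\sigma+\frac{k-1}{\sigma-k+1}\le\frac56,\qquad c_k-c_1\ge\frac{k-1}{\sigma^2}\ge\frac1{5\sigma}.
\]
By Lemma \ref{sep}, we may assume that only the particles $1,\dots,k$ have $Y$-entries $\le12\sigma^2$. Then at most $\sigma^2+\sigma+10\sigma^2$ entries are $\le12\sigma^2$, a contradiction.

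It remains to exclude large $\sigma$, so assume that $\sigma$ is large.

\textbf{Step 2:} We show that $N>1.1\sigma^2$.

Suppose not. For this step, rescale so that the $h_i$ are integers with greatest common divisor $1$. Then
\begin{equation}\label{mu}
2\mu_i=(h_i+h_j)t^+_{ij}+(h_i-h_j)t^-_{ij}
\end{equation}
is an integer. By the prime number theorem there are at least ten primes $p\in[1.5\sigma,1.6\sigma]$. For each of them $p^2>2N$, and a residue class modulo $p$ contains fewer than $0.8\sigma$ entries.

Let $Z_p=\{i:p\mid h_i\}$, and suppose $|Z_p|\ge2$. By \eqref{mu}, $\mu_i\equiv0\pmod p$ for $i\in Z_p$. Hence $t^\pm_{ik}\equiv\mu_k/h_k$ for $i\in Z_p$ and $k\notin Z_p$. Such a $k$ exists, so $|Z_p|<0.4\sigma$. Two such sets $Z_p$, $Z_{p'}$ are disjoint. Indeed, for $i$ in both and $k$ in neither, the number $pp'>N$ would divide $t^+_{ik}-t^-_{ik}$. We can therefore fix $p$ with $|Z_p|\le\sigma/10$.

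Replacing $(h_i,\mu_i)$ by $(-h_i,-\mu_i)$ only interchanges $t^+_{ij}$ and $t^-_{ij}$. So for this step we may assume that $h_i$ is congruent to one of $1,\dots,(p-1)/2$ whenever $i\notin Z_p$. This distributes at least $0.9\sigma$ particles among fewer than $0.8\sigma$ classes. Within a class the $\mu_i$ are congruent, because minus entries are integers. So the plus entries within a class are congruent, and each class has $O(\sqrt\sigma)$ particles. Hence at least three classes contain a pair of particles.

Take such pairs from two different classes. Write them as
\[
(\eta\pm\xi,\ \eta x\pm\xi z),\qquad(\eta'\pm\xi',\ \eta'x'\pm\xi'z'),
\]
where $x,x'$ are their plus entries and $z,z'$ their minus entries. Here $\xi,\xi'$ are nonzero and divisible by $p$ in $\Z[1/2]$, while $\eta$, $\eta'$ and $\eta\pm\eta'$ are prime to $p$. For either sign, put $g=\eta\pm\eta'$ and $f=\eta x\pm\eta'x'$. Direct calculation gives
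\[
\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'\,\frac{f+\epsilon\xi z+\epsilon'\xi'z'}{g+\epsilon\xi+\epsilon'\xi'}
=\frac{4\xi\xi'\bigl[2fg-g^2(z+z')+(\xi^2-\xi'^2)(z'-z)\bigr]}{\prod_{\epsilon,\epsilon'}(g+\epsilon\xi+\epsilon'\xi')}.
\]
The four fractions on the left are entries, so the left side is an integer of absolute value less than $2N$. The right side is divisible by $p^2$. Hence the bracket vanishes for both signs. Subtracting the two equations gives
\[
4\eta\eta'\bigl((x-z)+(x'-z')\bigr)=0.
\]
Applying this to pairs from three different classes yields $x=z$, a repeated entry.

\textbf{Step 3:} We find a multiplication table among the entries.

Return to the original signs and scale. By Step 2 and \eqref{Nthin}, we have $|Y|-1>\sigma/10$ and $d_1<11\sigma$. Put
\[
t_i=d_i\mu_i,\qquad \kappa_{ij}=\frac{t_i-t_j}{d_i^2-d_j^2}.
\]
Then $t_i$ is the mean of two $Y$-entries, and
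\begin{equation}\label{kappa}
t^\pm_{ij}=t_i-\kappa_{ij}d_i^2\pm\kappa_{ij}d_id_j .
\end{equation}
So $2\kappa_{ij}d_i^2=2t_i-t^+_{ij}-t^-_{ij}$ is an integer of absolute value less than $2N$. By symmetry, $2\gcd(d_i,d_j)^2\kappa_{ij}\in\Z$.

At least half of the $d_i$ lie in $[\sigma/2,11\sigma]$. Fix two of these with $0<d_j-d_k=O(1)$, and put $Q=d_jd_k(d_j^2-d_k^2)$. Call $i\ne j,k$ \emph{good} if $|d_j-d_i|\ge\sigma/10$ and each of $d_i$, $d_j-d_i$, $d_j+d_i$ has greatest common divisor at most $\sigma^{1/10}$ with $Q$. At most $22\tau(Q)\sigma^{9/10}=o(\sigma)$ integers in $[1,22\sigma]$ have a larger common divisor with $Q$. So at least $\sigma/2$ indices are good.

For good $i$, the integer
\[
R=2\bigl(\gcd(d_i,d_j)\gcd(d_i,d_k)\gcd(d_j,d_k)\bigr)^2=O(\sigma^{2/5})
\]
clears the denominators of $\kappa_{ij}$, $\kappa_{ik}$ and $\kappa_{jk}$. We have the identity
\[
(\kappa_{jk}-\kappa_{ik})(d_j^2-d_k^2)=(\kappa_{ij}-\kappa_{ik})(d_j^2-d_i^2).
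\]
It shows that the integer $R(\kappa_{jk}-\kappa_{ik})$ is a multiple of
\[
\frac{|d_j^2-d_i^2|}{\gcd(d_j^2-d_i^2,\ d_j^2-d_k^2)}\ge\frac{\sigma^{9/5}}{20}.
\]
By Step 1, its absolute value is at most $2RN/d_k^2=O(\sigma^{7/5})$. So it is zero.

Put $\kappa=\kappa_{jk}$. We have shown that $t_i-\kappa d_i^2$ takes one value $t_0$ for all good $i$. By \eqref{kappa}, $t^+_{ii'}=t_0+\kappa d_id_{i'}$ for good $i\ne i'$. So the products $d_id_{i'}$, over unordered pairs of good indices, are distinct. This gives at least $\sigma^2/9$ distinct products of two positive integers less than $11\sigma$. But by the multiplication table theorem of Erd\H os \cite{Erd} (see also \cite[Corollary 3]{Ford}), the number of distinct products of two positive integers $\le x$ is $o(x^2)$. Hence $\sigma$ is bounded, and so is $N$ by Step 1.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}(ii):}
Subsection 3.1 excludes all Ulrich data with $\sigma=2$, and those with $\sigma=1$ and $|Y|=2$. So $s\ge2$ forces $\sigma\ge3$. By Propositions \ref{thick} and \ref{thin}, there are an absolute constant $C_0$ and a rational number $\theta>0$ such that all $h_i/\theta$ are integers in $[0,C_0]$. By \eqref{bj}, the $b_j$ lie in $\theta\Z$ and their sum is at most $2h_1\le2C_0\theta$. Their greatest common divisor also lies in $\theta\Z$, so it is at least $\theta$. \qed

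\subsection{Flags with a nearly maximal isotropic subspace}
We adapt Erd\H os's argument on the lower density of infinite Sidon sequences; see \cite[Chapter II]{HR}.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}(iii):}
We know that $\sigma\geq3$ and that $\sigma$ is bounded. Fix an absolute integer $K$ with $H_K=\sum_{k\le K}1/k>2112\sigma^2$, and put $L=\max(K,|Y|^2)$. It suffices to prove $N<KL$. Indeed, every pair of particles has a plus entry, so this gives $n=O(|Y|+1)$, while $|Y|\le2(n+1-\max J)$.

Suppose $N\ge KL$, and rescale so that $c_\sigma=1$. Mark the lowest, second lowest and highest positions of each block. The \emph{depth} of a particle is its distance to the nearest marked position of its block. Compare an entry with the least entry of the same sort in \eqref{entries} involving the same blocks. All denominators have absolute value at most $2$, so an entry $\le T$ involves only particles of depth less than $2T$. If $F(T)$ is the number of such particles, then $T\le F(T)^2+|Y|F(T)$ for integers $1\le T\le N$. In particular
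\[
F(kL)\ge\tfrac12\sqrt{kL}\qquad(1\le k\le K).
\]
Put $f_k=F(kL)-F((k-1)L)$, where $F(0)=0$. Partial summation and the inequality $\sqrt k-\sqrt{k-1}\ge1/(2\sqrt k)$ give $\sum_{k\le K}f_k/\sqrt k\ge\sqrt L\,H_K/4$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{lower}
\sum_{k\le K}f_k^2\ge LH_K/16>132\sigma^2L .
\end{equation}

On the other hand, two disjoint pairs in a block cannot have the same gap, since plus entries are distinct. So each gap occurs at most twice in a block. By Lemma \ref{gap}(1), the gaps of a block are integer multiples of a number greater than $1$. Hence at most $4\sigma L$ pairs of particles lie in a common block at distance $\le2L$.

The particles counted by $f_k$ split into at most $6\sigma$ groups, each contained in one block and in an interval of length $2L$. Apply $x^2\le4\binom x2+1$ to the size of each group. With the Cauchy--Schwarz inequality, this gives
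\[
\sum_{k\le K}f_k^2\le6\sigma(16\sigma L+6\sigma K)\le132\sigma^2L,
\]
contrary to \eqref{lower}. \qed

\subsection{Line bundles in types $B_n$ and $C_n$}
For line bundles in these types, the finite list of exceptions can be removed.

\begin{prop}\label{line}
A flag variety of type $B_n$ or $C_n$ with Picard number at least $2$ has no Ulrich line bundle for any polarization.
\end{prop}
\begin{proof}
A line bundle is some $E_\lambda$ with $a_i=0$ for $i\notin J$. Suppose it is Ulrich, and keep the original scale, in which $h_i\in\frac12\Z$. A block with more than one particle would have the gap $1$. This contradicts Lemma \ref{gap}(1), since two distinct speeds add up to more than $1$. If $h_n=0$, then $h_1\ge2$ and $\mu_n\in\{\frac12,1\}$, although $\mu_n/h_1$ is a difference of entries. So $\sigma=n$, $Y=\{0\}$ and $N=n^2$.

For $h_i>h_j$, write $h_i/h_j=f/g$ and $(f+g)/(f-g)=p/q$ in lowest terms. Then $p\ge(f+1)/2$ and $f\ge(p+1)/2$. The entries $t_i=\mu_i/h_i$ satisfy
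\[
t^\pm_{ij}-t_j=\frac{f(t_i-t_j)}{f\pm g}.
\]
So $t_i-t_j$ is a nonzero multiple of $\operatorname{lcm}(f+g,f-g)=p(f-g)$. Hence $n^2>|t^-_{ij}-t_j|\ge fp$.

Let $\ell\le2n-1$ be an odd prime. If two speeds have different $\ell$-adic valuations, then $\ell\mid fg$ for that pair. Otherwise $\ell\mid pq$ for some pair, by the pigeonhole principle. In both cases $\max(f,p)\ge\ell$, so $n^2>\ell(\ell+1)/2$.

For $2\le n\le17$, one of $\ell=3,5,7,11,17,23,29$ contradicts this. For $n\ge18$ we use Nagura's theorem \cite{Nag} that there is a prime in $(x,6x/5)$ for every $x\ge25$. Taking $x=\sqrt2\,n$ again gives a contradiction.
\end{proof}

\end{document}
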